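\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ques}[thm]{Question}

\def\Hom{\operatorname{Hom}}
\def\RHom{\operatorname{\mathbf{R}Hom}}
\def\Ext{\operatorname{Ext}}
\def\Tor{\operatorname{Tor}}
\def\depth{\operatorname{depth}}
\def\height{\operatorname{ht}}
\def\Supp{\operatorname{Supp}}
\def\Spec{\operatorname{Spec}}
\def\ann{\operatorname{ann}}
\def\pd{\operatorname{pd}}
\def\lten{\otimes^{\mathbf L}}
\def\m{\mathfrak m}
\def\p{\mathfrak p}
\def\q{\mathfrak q}
\def\ia{\mathfrak a}
\def\iu{\mathfrak u}
\def\iz{\mathfrak z}
\def\O{\mathcal O}

\begin{document}

\title{On the freeness of canonical modules of non-Cohen--Macaulay rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

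\begin{abstract}
We prove that a $d$-dimensional commutative noetherian local ring is quasi-Gorenstein if its canonical module is a $(d+1)$st syzygy, or if its canonical module has finite complete intersection dimension or finite upper Gorenstein dimension. The ring need not be Cohen--Macaulay and may have any characteristic.
\end{abstract}

\maketitle

\section{Introduction}

In what follows $(R,\m,k)$ is a commutative noetherian local ring of dimension $d$. Modules are not assumed to be finitely generated unless we say so.

A \emph{canonical module} of $R$ is a finitely generated module $K$ whose completion is the Matlis dual of $H^d_\m(R)$. The ring is \emph{quasi-Gorenstein} if $R$ itself is a canonical module. Among Cohen--Macaulay rings these are just the Gorenstein rings, but there are many others, such as cones over abelian varieties of dimension at least two. A finitely generated module $M$ is an \emph{$n$th syzygy} if there is an exact sequence $0\to M\to F^0\to\cdots\to F^{n-1}$ with each $F^i$ free of finite rank.

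Over a Cohen--Macaulay ring, very weak conditions force $K$ to be free. It is enough that $K$ be a $(d+1)$st syzygy, by work of Foxby \cite{Foxby}. It is also enough that $K$ have finite G-dimension in the sense of Auslander and Bridger \cite{AB}. Both criteria rest on the fact that $K$ has finite injective dimension. That fact fails for every ring which is not Cohen--Macaulay, so one is led to ask whether the criteria survive.

\begin{ques}\label{question}
Let $R$ have a canonical module $K$. Is $R$ quasi-Gorenstein in each of the following cases?
\begin{enumerate}
\item $K$ is a $(d+1)$st syzygy.
\item $K$ has finite complete intersection dimension \cite{AGP}, or finite upper Gorenstein dimension \cite{Veliche}.
\item $K$ has finite G-dimension.
\end{enumerate}
\end{ques}

The closest result we know for arbitrary local rings is the following theorem of Aoyama. See also Tavanfar and Tousi \cite{TT} for quasi-Gorenstein counterparts of other properties of Gorenstein rings.

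\begin{thm}[\cite{Aoyama1}]\label{aoyama}
If the canonical module of $R$ has finite projective dimension, then $R$ is quasi-Gorenstein.
\end{thm}

Our two main results answer parts (1) and (2) of Question \ref{question}.

\begin{thm}\label{syz}
Let $R$ be a local ring of dimension $d$ with a canonical module $K$. If $K$ is a $(d+1)$st syzygy, then $R$ is quasi-Gorenstein.
\end{thm}

Recall that a proper ideal $I$ of a local ring $Q$ is \emph{Gorenstein} if $c=\pd_QQ/I$ equals the grade of $I$ and $\Ext^c_Q(Q/I,Q)\cong Q/I$. An ideal generated by a regular sequence is Gorenstein.

\begin{thm}\label{def}
Let $R$ be a local ring with a canonical module $K$. Let $R\to R'\leftarrow Q$ be local homomorphisms, the first flat and the second surjective with kernel a Gorenstein ideal. If $\pd_Q(K\otimes_RR')<\infty$, then $R$ is quasi-Gorenstein.
\end{thm}

The number $d+1$ in Theorem \ref{syz} cannot be lowered. Indeed, over a Cohen--Macaulay isolated singularity every maximal Cohen--Macaulay module is a $d$th syzygy \cite{AB}, and for each $d\ge1$ there are such singularities which are not Gorenstein. The case $Q=R'=R$ of Theorem \ref{def} is Theorem \ref{aoyama}.

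We do not settle part (3) of the question in full. Theorem \ref{syz} covers G-dimension zero, and Proposition \ref{tate} covers arbitrary finite G-dimension under an additional vanishing hypothesis.

Section 2 contains the proofs. In both, the lower cohomology of the dualizing complex is supported in such high codimension that maps out of $K$ into a big Cohen--Macaulay module extend to the whole dualizing complex. The use of big Cohen--Macaulay modules in problems on syzygies goes back to Evans and Griffith \cite{EG}. Section 3 records some consequences.

\section{Proofs of the theorems}

Complexes are indexed cohomologically unless they carry lower indices. We first collect standard facts on canonical modules; see \cite{Aoyama2}. Let $K$ be a canonical module of $R$.
\begin{itemize}
\item The associated primes of $K$ are the primes $\q$ with $\dim R/\q=d$.
\item For $\p\in\Supp K$, the module $K_\p$ is a canonical module of $R_\p$, and $\depth K_\p\ge\min\{2,\dim R_\p\}$.
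\item If $R\to S$ is flat and local and $S/\m S$ is a field, then $K\otimes_RS$ is a canonical module of $S$.
\end{itemize}

When $R$ is complete, let $\Delta$ be its dualizing complex, taken as a complex of injective modules in degrees $0,\dots,d$. For finitely generated $M$, the module $\Ext^i_R(M,\Delta)$ is the Matlis dual of $H^{d-i}_\m(M)$. In particular $H^0(\Delta)=K$, and there is an exact triangle
\[
K\xrightarrow{\ \iota\ }\Delta\longrightarrow\Delta'\longrightarrow K[1],\qquad \Delta'=\tau^{\ge1}\Delta.
\]

Our first lemma rests on Hartshorne's theorem that a local ring of depth at least two has connected punctured spectrum \cite{Hartshorne}. A similar argument is used for cyclic totally reflexive modules in \cite[Proposition 2.6]{Takahashi}.

\begin{lem}\label{s2}
Let $R$ be complete, and assume that $\depth R_\p\ge\min\{2,\dim R_\p\}$ for all $\p\in\Supp K$. Then the following hold.
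\begin{enumerate}
\item $K$ is faithful. Hence $R$ is equidimensional and satisfies $(S_2)$, and $\height\p=d-\dim R/\p$ for every prime $\p$.
\item If $H^j(\Delta)_\p\ne0$, then $j\le\height\p-\depth R_\p$. If in addition $j\ge1$, then $R_\p$ is not Cohen--Macaulay and $\height\p\ge j+2$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Suppose that $\iu=\ann K$ is nonzero, and let $\p$ be minimal in $\Supp\iu\cap\Supp K$. If $\dim R_\p\le1$, then $R_\p$ is Cohen--Macaulay, so $K_\p$ is faithful, contrary to $\iu_\p\ne0$. Hence $\depth R_\p\ge2$.

The punctured spectrum of $R_\p$ is the disjoint union of its intersections with the closed sets $\Supp K$ and $\Supp\iu$. The first is nonempty because $\dim K_\p=\dim R_\p$, so by connectedness the second is empty. Thus $\iu_\p$ is a nonzero ideal of finite length, which contradicts $\depth R_\p>0$. The other assertions follow, since $\Supp K=\Spec R$ and $R$ is catenary.

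(2) By local duality over $R_\p$, the module $H^j(\Delta)_\p$ is nonzero only if $H^{\height\p-j}_{\p R_\p}(R_\p)\ne0$. This gives the first inequality. A local ring which satisfies $(S_2)$ and is not Cohen--Macaulay has depth at least two, which gives the rest.
\end{proof}

Next we isolate the property of big Cohen--Macaulay modules that will be used.

\begin{defn}
A complex $Z$ of $R$-modules with bounded cohomology is \emph{deep} if $\Ext^i_R(M,Z)=0$ for every finitely generated module $M$ and every $i<d-\dim M$.
\end{defn}

The complex $\Delta$ is deep. If $B$ is a deep module and $P$ is a bounded complex of finite free modules in degrees $\ge0$, then $P\otimes_RB$ is deep.

A module $B$ is \emph{balanced big Cohen--Macaulay} if $\m B\neq B$ and every system of parameters is a regular sequence on $B$. Such a module is deep, because $\ann M$ contains $d-\dim M$ elements of a system of parameters. We need the following existence theorem.

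\begin{thm}[Hochster--Huneke \cite{HH}, Andr\'e \cite{Andre}]\label{big}
Every complete noetherian local domain has a balanced big Cohen--Macaulay algebra.
\end{thm}

Localizing such an algebra at a maximal ideal containing $\m$ and then henselizing are flat operations, so they preserve the property. We may therefore take the algebra to be a henselian local ring, with local structure map. If $R$ is complete and $\dim R/\q=d$, then a balanced big Cohen--Macaulay algebra for $R/\q$ is also one for $R$.

\begin{lem}\label{ext}
Let $Z$ be a deep complex. Let $X$ be a complex with finitely generated cohomology modules which vanish in large degrees, and assume that $d-\dim H^n(X)\ge n+2$ whenever $H^n(X)\ne0$. Then $\Ext^i_R(X,Z)=0$ for all $i\le1$.
\end{lem}

\begin{proof}
The cohomology of $Z$ lies in degrees $\ge0$, so the assertion holds for $\tau^{\le-2}X$. The complex $\tau^{\ge-1}X$ is a finite extension of the complexes $H^n(X)[-n]$. For these, $\Ext^i_R(H^n(X)[-n],Z)=\Ext^{n+i}_R(H^n(X),Z)$, which vanishes since $n+i<n+2$.
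\end{proof}

The next lemma deals with the Cohen--Macaulay case of Theorem \ref{syz}, and allows us to apply Lemma \ref{s2}.

\begin{lem}\label{depth}
Let $0\to K\to F^0\to\cdots\to F^d$ be exact, with each $F^i$ free of finite rank.
\begin{enumerate}
\item If $R$ is Cohen--Macaulay, then $K\cong R$.
\item In all cases, $\depth R\ge\min\{2,d\}$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The module $F^0/K$ is a $d$th syzygy, so it is maximal Cohen--Macaulay or zero. Thus $\Ext^1_R(F^0/K,K)=0$, and the indecomposable module $K$ is a direct summand of $F^0$.

(2) We may assume that $g=\depth R$ is less than $d$. After splitting off trivial summands, we may also assume that $F^0\to F^1$ has entries in $\m$. Let $M_1$ be its image and $M_2$ its cokernel.

As $M_2$ is a $(d-1)$st syzygy, $\depth M_2\ge g$. Hence $\Ext^g_R(k,M_1)\to\Ext^g_R(k,F^1)$ is injective. The map $\Ext^g_R(k,F^0)\to\Ext^g_R(k,F^1)$ is zero, and therefore so is $\Ext^g_R(k,F^0)\to\Ext^g_R(k,M_1)$. It follows that $\Ext^g_R(k,K)$ maps onto $\Ext^g_R(k,F^0)\ne0$. Thus $g\ge\depth K\ge\min\{2,d\}$.
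\end{proof}

The following proposition is the heart of Theorem \ref{syz}. Its determinant argument is in the spirit of MacRae \cite{MacRae}.

\begin{prop}\label{vector}
Let $R$ be complete and not Cohen--Macaulay, and let $0\to K\to F^0\to\cdots\to F^d$ be exact, with each $F^i$ free of finite rank. Let $\iz$ be the annihilator of $\bigoplus_{j\ge1}H^j(\Delta)$. Let $B$ be a henselian local balanced big Cohen--Macaulay $R$-algebra, and put $V=\Spec B\setminus V(\iz B)$.

Then $\height\iz\ge3$. Moreover, there is an element $w\in F^0\otimes_RB$, part of a basis over $B$, such that the image of $K\otimes_R\O_V$ in $F^0\otimes_R\O_V$ is $\O_Vw$.
\end{prop}

\begin{proof}
For $\p\in\Supp K$, the module $K_\p$ is a $(\dim R_\p+1)$st syzygy. By Lemma \ref{depth}(2), Lemma \ref{s2} applies. For $j\ge1$, let $\iz_j$ be the annihilator of $\bigoplus_{n\ge j}H^n(\Delta)$, so that $\iz_1=\iz$. Then $\height\iz_j\ge j+2$, where the unit ideal has infinite height. In particular $d\ge3$.

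If $\p\not\supseteq\iz$, then $\iota_\p$ is an isomorphism. So $R_\p$ is Cohen--Macaulay, and $K_\p\cong R_\p$ by Lemma \ref{depth}(1). Also, since $B$ is deep, every ideal $\ia$ of $R$ satisfies
\begin{equation}\label{lc}
H^n_\ia(B)=0\quad\text{for } n<\height\ia.
\end{equation}

\emph{Step 1: an endomorphism.} Let $P$ be the complex $F^0\to\cdots\to F^d$, and put $P_B=P\otimes_RB$. The cone of the natural map $i\colon K\to P$ is $H^d(P)[-d]$. Since $\Ext^{d+1}_R(H^d(P),\Delta)=0$, there is a morphism $\alpha\colon P\to\Delta$ with $\alpha i=\iota$.

By Lemmas \ref{s2}(2) and \ref{ext}, we have $\Ext^1_R(\Delta',P_B)=0$. So the composite $K\to P\to P_B$ can be written as $\gamma\iota$ for a morphism $\gamma\colon\Delta\to P_B$. Extending scalars gives morphisms
\[
P_B\longrightarrow\Delta\lten_RB\longrightarrow P_B
\]
in the derived category of $B$. Their composite is represented by a $B$-linear chain map $\theta$. It satisfies $\theta i_B=i_B$, where $i_B\colon K\lten_RB\to P_B$ is induced by $i$.

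\emph{Step 2: a direct summand.} Let $\chi\in B[T]$ be the product of the characteristic polynomials of the components of $\theta$. As $B$ is henselian, $\chi=fh$, where $f$ and $h$ are monic, $f$ is congruent to a power of $T-1$ modulo the maximal ideal, and $h(1)$ is a unit. The polynomials $f$ and $h$ are comaximal, and $\chi(\theta)=0$. Hence
\[
P_B=C\oplus C',\qquad C=\ker f(\theta),\quad C'=\ker h(\theta).
\]
Both summands are complexes of finite free $B$-modules in degrees $0,\dots,d$. The map $\theta$ is invertible on $C$, and $\theta-1$ is invertible on $C'$. This has two consequences.
\begin{enumerate}
\item[(a)] The component of $i_B$ in $C'$ is zero. In particular, the image of $K$ in $F^0\otimes_RB$ lies in $C^0$.
\item[(b)] In the derived category of $B$, the complex $C$ is a retract of $\Delta\lten_RB$.
\end{enumerate}
The module $H^j(\Delta\lten_RB)$ is filtered by subquotients of the modules $\Tor_{n-j}^R(H^n(\Delta),B)$ with $n\ge j$. So (b) shows that $H^j(C)$ is killed by a power of $\iz_j$ for each $j\ge1$.

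\emph{Step 3: a section over $V$.} Let $\mathfrak P\in V$. By (a), the composite
\[
K\lten_RB_{\mathfrak P}\longrightarrow C_{\mathfrak P}\longrightarrow\Delta\lten_RB_{\mathfrak P}
\]
is induced by $\iota$. It is an isomorphism, and both ends are isomorphic to $B_{\mathfrak P}$. By (b), $C_{\mathfrak P}$ is also a retract of $B_{\mathfrak P}$. As $B_{\mathfrak P}$ is local, the first arrow is an isomorphism. Therefore
\[
0\to K\otimes_R\O_V\to C^0|_V\to\cdots\to C^d|_V\to0
\]
is an exact sequence of vector bundles on $V$.

Taking determinants shows that the line bundle $K\otimes_R\O_V$ is trivial. Choose a generator $w$ of it. By \eqref{lc} we have $\Gamma(V,\O_V)=B$. So $w$ is an element of $C^0$, and it is a cycle.

\emph{Step 4: $w$ is part of a basis.} Consider the complex
\[
L=\bigl(B\xrightarrow{\ w\ }C^0\to\cdots\to C^d\bigr),
\]
with $B$ in degree $-1$. It is exact on $V$. Suppose that it is not exact, and let $j$ be least with $H^j(L)\neq0$. Put $\ia=\iz_j$ if $j\ge1$, and $\ia=\iz$ if $j\le0$. In both cases $H^j(L)$ is $\ia$-torsion and $\height\ia\ge j+2$.

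Since $j$ is least, $H^j_\ia(L)=H^j(L)\ne0$. On the other hand, $L$ consists of free $B$-modules in degrees $\ge-1$, so \eqref{lc} gives $H^n_\ia(L)=0$ for $n\le\height\ia-2$. This is a contradiction.

Thus $L$ is a bounded exact complex of free modules, and so it splits. Hence $w$ is part of a basis of $C^0$, and therefore of $F^0\otimes_RB$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{syz}]
Replacing $R$ by the completion of $R[X]_{\m R[X]}$, we may assume that $R$ is complete and $k$ is infinite. By Lemma \ref{depth}(1), we may assume that $R$ is not Cohen--Macaulay. We keep the notation of Proposition \ref{vector}. As seen in its proof, $R$ is equidimensional and satisfies $(S_2)$, and $K_\p\cong R_\p$ for $\p\not\supseteq\iz$.

For each minimal prime $\q$, choose a henselian local balanced big Cohen--Macaulay algebra $B_{(\q)}$ for $R/\q$. Let $w_\q\in F^0\otimes_RB_{(\q)}$ be the element given by the proposition. The functionals on $F^0\otimes_Rk$ that kill the residue class of $w_\q$ form a proper $k$-subspace. Since $k$ is infinite, there is a map $\lambda\in\Hom_R(F^0,R)$ such that $\lambda(w_\q)$ is a unit of $B_{(\q)}$ for every $\q$.

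Put $\ia=\lambda(K)$. Then $\ia$ generates the unit ideal on $\Spec B_{(\q)}\setminus V(\iz B_{(\q)})$. So there is an integer $N$ with $\iz^N\subseteq\ia B_{(\q)}$ for all $\q$.

We claim that every prime $\p\supseteq\ia$ contains $\iz$. The argument is the usual one for solid algebras \cite{Hochster}. Choose a minimal prime $\q\subseteq\p$, and put $S=R/\q$ and $B=B_{(\q)}$. The Matlis dual of $H^d_\m(B)\ne0$ is $\Hom_S(B,K_S)$, and the canonical module $K_S$ embeds in $S$. So there is a nonzero $S$-linear map $\varphi\colon B\to S$. After composing it with multiplication by an element of $B$, we may assume that $c=\varphi(1)\ne0$.

For $z\in\iz$ we have $z^{Nn}\in\p^nB$, and hence $cz^{Nn}\in\p^nS$, for all $n$. If $z\notin\p$, then $c\in\bigcap_n\p^nS_\p=0$, which is false. This proves the claim.

Thus $\lambda\colon K\to R$ is surjective, and hence bijective, at every prime not containing $\iz$. It is injective because the associated primes of $K$ are minimal. This gives an exact sequence
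\[
0\to K\to R\to R/\ia\to0.
\]
If $\p$ were a minimal prime over $\ia$, then $\height\p\ge3$, so both $K_\p$ and $R_\p$ would have depth at least two. Then the nonzero finite length module $(R/\ia)_\p$ would have positive depth, which is absurd. Hence $\ia=R$ and $K\cong R$.
\end{proof}

We turn to Theorem \ref{def}. Let $M$ be a nonzero finitely generated module of finite G-dimension. We use the following facts from \cite{AM,Christensen}.
\begin{itemize}
\item The complex $Y=\RHom_R(M,R)$ has bounded cohomology, and the biduality map $M\to\RHom_R(Y,R)$ is an isomorphism.
\item For $\p\in\Supp M$, the largest $j$ with $H^j(Y)_\p\ne0$ is $\depth R_\p-\depth M_\p$, and this number is nonnegative.
\item $M$ has a \emph{complete resolution} $T$, unique up to homotopy. This is an exact complex of finite free modules, with exact dual, that agrees with a free resolution of $M$ in high homological degrees.
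\end{itemize}
One sets $\widehat{\Tor}{}^R_i(M,B)=H_i(T\otimes_RB)$.

The last step of the next proof compares $x\otimes y$ with $y\otimes x$. This device is known from the Cohen--Macaulay case; see \cite{ABS,HaH} and \cite[Lemma 2.1]{GK}.

\begin{prop}\label{tate}
Let $R$ be complete, and let $K$ have finite G-dimension. Assume that there is a deep module $B$ with $\m B\ne B$ and $\widehat{\Tor}{}^R_i(K,B)=0$ for all $i\in\mathbb Z$. Then $K\cong R$.
\end{prop}

\begin{proof}
For $\p\in\Supp K$ we have $\depth R_\p\ge\depth K_\p\ge\min\{2,\dim R_\p\}$, so Lemma \ref{s2} applies. If $\p$ is minimal, then the injective $R_\p$-module $K_\p$ has G-dimension zero. It therefore embeds in a free module, and so $K_\p\cong R_\p$. Put $Y=\RHom_R(K,R)$.

\emph{Step 1: $K\lten_RB\simeq\RHom_R(Y,B)$.} Take resolutions $G\to K$ and $F\to Y$ by finite free modules, both zero in large cohomological degrees. Biduality gives a quasi-isomorphism $G\to\Hom_R(F,R)$. Its dual is the quasi-isomorphism $F\to\Hom_R(G,R)$. So its cone is a shift of a complete resolution of $K$. By hypothesis, the cone stays exact after tensoring with $B$. Hence $G\otimes_RB\to\Hom_R(F,B)$ is a quasi-isomorphism.

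\emph{Step 2: the map $\bar\iota\colon K/\m K\to H^0(\Delta\lten_Rk)$ is injective.} Choose $b\in B\setminus\m B$. The map $R\to B$ sending $1$ to $b$ induces $\varepsilon\colon K\to K\lten_RB$, and $H^0(\varepsilon\lten_Rk)$ is injective. It is therefore enough to factor $\varepsilon$ through $\iota$. By Step 1, the obstruction lies in
\[
\Ext^1_R(\Delta',K\lten_RB)\cong\Ext^1_R(\Delta'\lten_RY,B).
\]
Suppose that $H^n(\Delta'\lten_RY)_\p\neq0$. Then $\Delta'_\p\not\simeq0$, so $\height\p\ge3$ and $\depth K_\p\ge2$. Hence
\[
n\le(\height\p-\depth R_\p)+(\depth R_\p-\depth K_\p)\le\height\p-2.
\]
By Lemma \ref{ext}, the obstruction group is zero.

\emph{Step 3: every associated prime of $H^0(K\lten_R\Delta)$ is minimal.} Since $\Delta$ has finite injective dimension, evaluation gives $K\lten_R\Delta\simeq\RHom_R(Y,\Delta)$. If $H^n(Y)_\p\ne0$ with $n\ge1$, then $\depth K_\p<\depth R_\p$. This forces $\depth K_\p\ge2$, and so $\height\p\ge n+2$. Applying Lemma \ref{ext} to $\tau^{\ge1}Y$ and $\Delta$, we get
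\[
H^0(K\lten_R\Delta)\cong\Ext^0_R(H^0(Y),\Delta)\cong\Hom_R(H^0(Y),K).
\]
The associated primes of this module are among those of $K$.

\emph{Step 4: $K$ is cyclic.} Let $\mu\colon K\otimes_RK\to H^0(K\lten_R\Delta)$ be induced by $K\lten_R\iota$, and let $x,y\in K$. The element $x\otimes y-y\otimes x$ vanishes at every minimal prime. By Step 3, $\mu(x\otimes y)=\mu(y\otimes x)$.

Now pass to $H^0(K\lten_R\Delta\lten_Rk)$. By the K\"unneth formula, this space contains $K/\m K\otimes_kH^0(\Delta\lten_Rk)$, and there we obtain
\[
\bar x\otimes\bar\iota(\bar y)=\bar y\otimes\bar\iota(\bar x).
\]
By Step 2, $\bar x$ and $\bar y$ are linearly dependent. So $K$ is cyclic. It is faithful by Lemma \ref{s2}, and thus $K\cong R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{def}]
We may assume that $R$, $R'$ and $Q$ are complete. Put $c=\pd_QR'$. A finitely generated $R'$-module has finite G-dimension over $R'$ if and only if it has finite G-dimension over $Q$, by \cite{Golod}. So $K\otimes_RR'$ has finite G-dimension over $R'$. By faithful flatness, $K$ has finite G-dimension over $R$.

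Let $A$ be a balanced big Cohen--Macaulay $Q$-module, and put $B=R'\otimes_QA$. Then $\m B\ne B$. We check the remaining hypotheses of Proposition \ref{tate}.

The kernel of $Q\to R'$ has grade $c$, so $\dim R'\le\dim Q-c$. Since it is a Gorenstein ideal,
\[
R'\lten_QA\simeq\RHom_Q(R',A)[c].
\]
As $A$ is deep over $Q$, the right side has no cohomology in negative degrees. So both sides are isomorphic to $B$.

Let $M$ be a nonzero finitely generated $R$-module, and put $M'=M\otimes_RR'$. By adjunction,
\[
\Ext^i_R(M,B)\cong\Ext^{i+c}_Q(M',A),\qquad \Tor^R_i(M,B)\cong\Tor^Q_i(M',A).
\]
Flatness gives $\dim M'=\dim M+\dim R'-d$, whence $\dim Q-\dim M'\ge c+d-\dim M$. The first isomorphism now shows that $B$ is deep over $R$.

Let $T$ be a complete resolution of $K$, and let $M_n$ be the cokernel of $T_{n+1}\to T_n$. For large $n$, the module $M_n$ is a syzygy of $K$, so $\pd_QM_n'<\infty$. The exact sequences $0\to M_{n+1}\to T_n\to M_n\to0$ give the same conclusion for all $n$. Hence $\pd_QM_n'\le\depth Q$ for all $n$. For $j>\depth Q$ and any $i$, we get
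\[
H_i(T\otimes_RB)\cong\Tor^R_j(M_{i-j},B)\cong\Tor^Q_j(M'_{i-j},A)=0.
\]
Proposition \ref{tate} now yields $K\cong R$.
\end{proof}

\section{Applications}

We begin with several characterizations of quasi-Gorenstein rings. Write $(-)^*=\Hom_R(-,R)$.

\begin{cor}\label{equiv}
For a local ring $R$ of dimension $d$ with a canonical module $K$, the following are equivalent.
\begin{enumerate}
\item $R$ is quasi-Gorenstein.
\item $K$ is a $(d+1)$st syzygy.
\item $K\cong M^*$ for a finitely generated module $M$ with $\Ext^i_R(M,R)=0$ for $1\le i\le d-1$.
\item $K$ has G-dimension zero.
\item $K$ has finite complete intersection dimension.
\item $K$ has finite upper Gorenstein dimension.
\end{enumerate}
\end{cor}

\begin{proof}
Clearly (1) implies all the other conditions. Taking $M=K^*$ shows that (4) implies (3). Dualizing a free resolution of $M$ shows that (3) implies (2), and (2) implies (1) by Theorem \ref{syz}. By definition, each of (5) and (6) provides a diagram as in Theorem \ref{def}, and so implies (1).
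\end{proof}

The next statement extends to all local rings the implication in \cite{Foxby} from syzygies to Gorenstein localizations.

\begin{cor}
If the canonical module $K$ of $R$ is an $n$th syzygy, then $R_\p$ is quasi-Gorenstein for every $\p\in\Supp K$ with $\height\p<n$.
\end{cor}

\begin{proof}
The canonical module $K_\p$ of $R_\p$ is a $(\dim R_\p+1)$st syzygy, so Theorem \ref{syz} applies.
\end{proof}

Theorem \ref{syz} also has a form which does not presuppose a canonical module.

\begin{cor}
Let $R$ be any local ring of dimension $d$, and let $E$ be the injective hull of $k$. If there is an exact sequence
\[
E^{a_d}\to\cdots\to E^{a_1}\to E^{a_0}\to H^d_\m(R)\to0
\]
with all $a_i$ finite, then $H^d_\m(R)\cong E$.
\end{cor}

\begin{proof}
The Matlis dual of this sequence exhibits the canonical module of $\widehat R$ as a $(d+1)$st syzygy. By Theorem \ref{syz}, that module is isomorphic to $\widehat R$.
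\end{proof}

Finally, Question \ref{question}(3) has an affirmative answer for the following class of rings.

\begin{cor}
Let $Q$ be a local ring over which every module of G-dimension zero is free, and let $R=Q/I$ for a Gorenstein ideal $I$. If $R$ has a canonical module $K$ of finite G-dimension, then $R$ is quasi-Gorenstein.
\end{cor}

\begin{proof}
By \cite{Golod}, $K$ has finite G-dimension over $Q$. A high syzygy of $K$ over $Q$ then has G-dimension zero, and so is free. Thus $\pd_QK<\infty$, and Theorem \ref{def} applies with $R'=R$.
\end{proof}

\end{document}
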